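\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}

\begin{document}
\title[Liouville systems without symmetry]{On Liouville systems without symmetry: critical parameters and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville system
\[
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\right)=0,\qquad i=1,\dots,n,
\]
on a compact Riemann surface, for an arbitrary matrix $A=(a_{ij})$ with positive entries. Since $A$ need not be symmetric, the usual energy functional and Pohozaev identity are not available. We obtain:
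\begin{enumerate}
\item a pointwise estimate for all bubbling solutions, including partial blowup and bubble towers;
\item the exact set of critical parameters, in terms of the radial ODE;
\item a formula for the Leray--Schauder degree at every other parameter, which gives existence on every torus.
\end{enumerate}
The critical set has measure zero for generic $3\times3$ matrices, and for two open classes of matrices of every size. In contrast with the symmetric case, there are matrices for which it has interior points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a compact connected Riemann surface of area $1$ and Euler characteristic $\chi$, and $I=\{1,\dots,n\}$. Given positive functions $h_i\in C^1(M)$ and $\rho\in(0,\infty)^n$, we consider
\begin{equation}\label{sys}
\Delta_g u_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big)=0,\qquad \int_Mu_i\,dV_g=0,\qquad i\in I.
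\end{equation}
For $n=1$ this is the mean field equation. Its blowup analysis is due to Brezis and Merle \cite{BM} and Li \cite{Li}, and its degree was computed by Chen and Lin \cite{CL}. Systems of this form arise in gauge theory, in vortex statistics and in chemotaxis; see \cite{CK,CSW,LZ3} and their references. In chemotaxis $a_{ij}$ measures how strongly species $i$ is attracted by species $j$, and there is no reason for it to equal $a_{ji}$.

Nevertheless the theory of \eqref{sys} rests on the symmetry of $A$. Lin and Zhang \cite{LZ1,LZ2} assume that $A$ is symmetric, nonnegative, irreducible and invertible. In \cite{LZ2} they also impose sign conditions on $A^{-1}$, known as $(H2)$, which force all components to blow up together. They prove that blowup occurs only on the quadrics
\begin{equation}\label{quadric}
\sum_{i,j}a_{ij}\rho_i\rho_j=8\pi N\sum_i\rho_i,\qquad N=1,2,\dots,
\end{equation}
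and they compute the degree between them. Sharp estimates at these critical parameters are given in \cite{LZ3} for one bubble and in \cite{HZ} for several. Singular sources, the construction and local uniqueness of bubbling solutions, and the resonant case are treated in \cite{GZ,CLZ,AFHZ}, always for symmetric $A$. Gu \cite{Gu} considers non-symmetric $2\times2$ matrices by reducing them to symmetric ones. Such a reduction is possible when $A$ is \emph{symmetrizable}, that is, $d_ia_{ij}=d_ja_{ji}$ for some $d_i>0$. For $n\ge3$ almost no matrix has this property.

We determine the critical parameters and the degree under the single assumption
\[
(H):\qquad a_{ij}>0\quad\text{for all } i,j\in I,
\]
which is in force from now on. Symmetry, invertibility and $(H2)$ are all dropped.

A \emph{blowup sequence at $\rho\in(0,\infty)^n$} is a sequence of solutions $u^k$ of \eqref{sys}, with data $(\rho^k,h^k)$, such that $\rho^k\to\rho$, $\log h_i^k$ is bounded in $C^1(M)$ and $\max|u^k|\to\infty$. For $\alpha\in\R^n$ let $V(r;\alpha)$ be the radial solution of
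\[
\Delta V_i+\sum_ja_{ij}e^{V_j}=0\quad\text{in }\R^2,\qquad V(0;\alpha)=\alpha .
\]
Our first result says that one such function describes the solution near each blowup point, however many components and scales are involved.

\begin{thm}\label{profile}
Let $u^k$ be a blowup sequence. Along a subsequence there are distinct points $p^1,\dots,p^N$, points $p_k^\nu\to p^\nu$ and constants $\delta,C>0$ such that $u^k$ is locally bounded in $M\setminus\{p^1,\dots,p^N\}$ and the following holds. In an isothermal coordinate at $p^\nu$, define $v^k$ by $e^{v_i^k}dx=\rho_i^kh_i^ke^{u_i^k}dV_g/\int_Mh_i^ke^{u_i^k}dV_g$. Then
\begin{equation}\label{est}
\big|v^k(x)-V\big(|x-p_k^\nu|;v^k(p_k^\nu)\big)\big|\le C|x-p_k^\nu|^{1/2},\qquad |x-p_k^\nu|\le\delta .
\end{equation}
\end{thm}

To describe the critical parameters, put $m_i(\alpha)=\int_{B_1}e^{V_i(|x|;\alpha)}dx$ and $b_i(\alpha)=V_i(1;\alpha)$.

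\begin{Def}\label{defG}
$\Gamma(A)$ is the set of $\rho\in(0,\infty)^n$ for which there are $N\ge1$, a nonempty set $J\subset I$ and sequences $\alpha_k^1,\dots,\alpha_k^N\in\R^n$ such that:
\begin{enumerate}
\item $m(\alpha_k^\nu)$ and $b(\alpha_k^\nu)-b(\alpha_k^1)$ are bounded for each $\nu$;
\item for $i\in J$, $b_i(\alpha_k^1)\to-\infty$ and $\sum_\nu m_i(\alpha_k^\nu)\to\rho_i$;
\item for $i\notin J$, $b_i(\alpha_k^1)$ is bounded.
\end{enumerate}
\end{Def}

\begin{thm}\label{critical}
On every surface $(M,g)$, a blowup sequence at $\rho$ exists if and only if $\rho\in\Gamma(A)$. If $\rho\in\Gamma(A)$, it can be chosen so that $\log h^k$ converges in $C^\infty(M)$.
\end{thm}

Thus for $\rho\notin\Gamma(A)$ the solutions of \eqref{sys} satisfy an a priori estimate, and the Leray--Schauder degree $d_\rho(M)$ is defined and independent of $h$. We express it through a boundary value problem for ordinary differential equations. For $N\ge1$ let $d_N(\rho)$ be the degree, in the space of \emph{radial} functions $(u^1,\dots,u^N)$, of
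\begin{equation}\label{radial}
-\Delta u_i^\nu=\sum_ja_{ij}\rho_j\frac{e^{u_j^\nu}}{\sum_{\nu'=1}^N\int_{B_1}e^{u_j^{\nu'}}}\quad\text{in }B_1,\qquad u_i^\nu=0\quad\text{on }\partial B_1 .
\end{equation}
Set $d_0(\rho)=1$ and
\[
c_j=\max_{i\in I}a_{ij},\qquad N_0=\Big\lfloor\frac1{8\pi}\sum_jc_j\rho_j\Big\rfloor .
\]

\begin{thm}\label{degree}
Let $\rho\notin\Gamma(A)$. Then the $d_N(\rho)$ are well defined, and
\begin{equation}\label{formula}
d_\rho(M)=\sum_{l=0}^{N_0}\binom{\chi}{l}\sum_{N=0}^l(-1)^{l-N}\binom lN d_N(\rho).
\end{equation}
If $\chi=0$, then $d_\rho(M)=1$. More generally, $d_\rho(M)\ne0$ unless $\chi$ divides the least common multiple of $1,\dots,N_0$. Hence \eqref{sys} is solvable, for all $g$ and $h$, in genus one and in all but finitely many genera.
\end{thm}

In other words, the polynomial of degree at most $N_0$ that counts radial solutions on $N$ discs gives the degree on $M$ when it is evaluated at $N=\chi$. For $n=1$, problem \eqref{radial} has no solution when $1\le N\le N_0$, and \eqref{formula} becomes the formula $\prod_{l=1}^{N_0}(l-\chi)/l$ of \cite{CL}.

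The remaining results concern the size of $\Gamma(A)$. For $i\ne j$ let
\[
q_{ij}(x,y)=a_{ji}a_{jj}x^2-2a_{ij}a_{ji}xy+a_{ij}a_{ii}y^2 .
\]
We write $A_J$ for the principal submatrix indexed by $J$, and $\one=(1,\dots,1)$, $\two=(2,\dots,2)$. Inequalities and exponentials of vectors are taken componentwise.

\begin{thm}\label{size}
$\Gamma(A)$ has Lebesgue measure zero in each of the following cases.
\begin{enumerate}
\item $A$ is symmetrizable.
\item $n=3$, all principal minors of $A$ are nonzero, and
\[
q_{ij}(1,1)\ne0,\qquad q_{ij}(a_{kk}-2a_{ik},\,a_{kk}-2a_{jk})\ne0\qquad\text{whenever }\{i,j,k\}=I .
\]
\item $\sum_{j\ne i}a_{ij}/a_{jj}\le\theta_0$ for all $i$, where $\theta_0>0$ is an absolute constant.
\item $2a_{ij}\ge c_j$ for $i\ne j$, and every $A_J$ is invertible with $A_J^{-1}\one>0$.
\end{enumerate}
In these cases \eqref{sys} is therefore solvable on every torus, for every $h$, for all $\rho$ outside a fixed null set.
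\end{thm}

One might expect from \eqref{quadric} and from case (1) that blowup always forces a relation among the $\rho_i$. This is false.

\begin{thm}\label{example}
The critical set has nonempty interior for each of the matrices
\[
A=\begin{pmatrix}3&2&1\\1&2&3\\2&2&2\end{pmatrix},\qquad
\hat A=\begin{pmatrix}3&2&1&2\\1&2&3&1\\2&2&2&1\\ 1/8&1/8&1/4&1/8\end{pmatrix}.
\]
The second matrix is invertible.
\end{thm}

\begin{rem}
For $n\ge4$ we do not know whether $\Gamma(A)$ is a null set for almost every $A$. We also do not treat matrices with zero entries, and we do not know whether the degree can vanish when $\chi<0$.
\end{rem}

Symmetry enters the earlier theory in two essential ways, and each needs a substitute.
\begin{enumerate}
\item The Pohozaev identity controls the mass in the necks and excludes clusters of bubbles. We show instead that the blowup limit at every scale is a radial measure. Moving planes were applied to entire solutions in \cite{CSW} and to scalar bubbling solutions in \cite{Li}. We use an integral form of the method, in the spirit of \cite{CLO}, which tolerates small errors of the wrong sign. The passage from symmetry to \eqref{est} adapts the weighted norm argument of \cite{LZ3}.
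\item The degree is usually found from its jumps across known critical hypersurfaces, as in \cite{CL} and in the recent work \cite{LLWYZ} on the $SU(3)$ Toda system, or by deformation to a scalar equation, as in \cite{LZ2}. Here the critical set need not consist of hypersurfaces. We keep $\rho$ fixed and drive the bubbles to the critical points of a Morse function, much as in Witten's deformation \cite{Wi}. The contributions of the minima and saddles never have to be computed.
\end{enumerate}

Section 2 collects facts on radial solutions and their linearization. Section 3 proves the symmetry of blowup limits, and Section 4 proves the pointwise estimate. Theorems \ref{profile} and \ref{critical} are proved in Section 5, Theorem \ref{degree} in Section 6, and Theorems \ref{size} and \ref{example} in Section 7. We pass to subsequences without further mention.

\section{Preliminary results on radial solutions}

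\subsection{Bubbles}
Let $\emptyset\ne J\subset I$, $\beta\in(0,\infty)^J$ and $\alpha\in\R^J$. The problem
\begin{equation}\label{ode}
U''=-A_Je^U,\qquad U(t)=\beta t+\alpha+o(1),\quad U'(t)\to\beta\quad(t\to-\infty)
\end{equation}
has a unique solution, which we call a \emph{$(J,\beta)$-bubble}. For example, $V(e^t;\alpha)+2t$ is an $(I,\two)$-bubble. By concavity $U\le\beta t+\alpha$, so $U$ is defined on $\R$. Since $a_{ii}>0$, each $U_i'$ eventually becomes negative. Hence the masses $\sigma_i=\int_\R e^{U_i}$ are finite, and
\[
U(t)=-\gamma t+O(1)\quad(t\to+\infty),\qquad \gamma:=A_J\sigma-\beta>0 .
\]
Near $\pm\infty$ the integral form of the equation is solved by a contraction, which also applies to nearby complex data. So $\sigma$ is real analytic in $(\beta,\alpha)$ and can be differentiated under the integral sign. A translation in $t$ adds a multiple of $\beta$ to $\alpha$ and does not change $\sigma$.

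\begin{lem}\label{ident}
The masses of a $(J,\beta)$-bubble have the following properties, where all sums are over $J$.
\begin{enumerate}
\item[(a)] $2\beta_i-2\sum_{j\ne i}a_{ij}\sigma_j\le a_{ii}\sigma_i\le2\beta_i$.
\item[(b)] If $\beta=\two$, then $\sum c_j\sigma_j\ge4$.
\item[(c)] If $d_ia_{ij}=d_ja_{ji}$ on $J$, then $\sum d_ia_{ij}\sigma_i\sigma_j=2\sum d_i\beta_i\sigma_i$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Let $Q_i(t)=\int_{-\infty}^te^{U_i}$, so that $U'=\beta-A_JQ$. From $\int U_i'e^{U_i}=0$ we get
\[
\beta_i\sigma_i=\sum_ja_{ij}\int Q_j\,dQ_i,\qquad\text{while}\qquad \int Q_j\,dQ_i+\int Q_i\,dQ_j=\sigma_i\sigma_j .
\]
This gives (a). For (b), multiply by $c_i$, sum, and use $a_{ij}\le c_j$. For (c), multiply by $d_i$ and sum. $\Box$

\begin{lem}\label{half}
Let $U$ be an $(I,\two)$-bubble with $\int_{-\infty}^0e^{U_i}\le K$ for all $i$, and let $t_i$ be the maximum point of $U_i$ on $(-\infty,0]$. There are $c,C>0$, depending only on $A$ and $K$, such that for $t\le0$:
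\begin{enumerate}
\item[(a)] $|U'|\le C$, $U\le C$ and $e^{-U_i(t)}\ge e^{-U_i(t_i)}+\frac12a_{ii}|t-t_i|^2$;
\item[(b)] if $U_i(0)\ge-K$, then $U_i(t)\le C+ct$;
\item[(c)] if $U_i(t_i)\ge-K$, then $c|t_i|-C\le-U_i(0)\le C|t_i|+C$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
The mass bound controls $U'$, and then bounds $U$ from above. Between $t$ and $t_i$ we have $U_i\ge U_i(t)$, so $|U_i'(t)|\ge a_{ii}|t-t_i|e^{U_i(t)}$. Integration gives (a). In case (b) the mass bound gives $t_*\in[-C,0)$ with $U_i(t_*)\le U_i(0)-1$, and we conclude by concavity. In case (c), if $t_i\le-1$, then $e^{U_i}\ge c$ on $[t_i,t_i+1]$. Hence $-C\le U_i'\le-c$ on $[t_i+1,0]$. $\Box$

\medskip

The next lemma is uniform in $\alpha$. This is why it applies to solutions with several scales.

\begin{lem}\label{gronwall}
Let $W\in C^2((-\infty,t_1],\R^n)$ satisfy
\[
|W''+Ae^W|\le Ke^{t/2},\qquad \int_{-\infty}^{t_1}\sum_je^{W_j}\le K,
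\]
and suppose that $|W-\two t-\alpha|+|W'-\two|=o(e^{t/4})$ as $t\to-\infty$. Let $U=V(e^t;\alpha)+2t$. Then $|W-U|\le Ce^{t/2}$ for $t\le t_0$, where $C$ and $t_0$ depend only on $A$, $K$ and $t_1$.
\end{lem}

\noindent{\bf Proof:}
Put $E=|W'-U'|+\frac14|W-U|$. Then $e^{-t/4}E\to0$ at $-\infty$. As long as $|W-U|\le1$,
\[
E'\le\Big(\frac14+C\sum_je^{W_j}\Big)E+Ke^{t/2}.
\]
Gronwall's inequality gives $E(t)\le Ke^{CK}\int_{-\infty}^te^{(t-s)/4}e^{s/2}ds\le Ce^{t/2}$. In particular $|W-U|\le1$ persists up to a time $t_0$ of the stated kind. $\Box$

\subsection{Two results on the linearized system}

\begin{lem}\label{order}
Let a dot denote the derivative along a smooth curve of data $(\beta,\alpha)$ in \eqref{ode}. Suppose $\dot\beta=-A_J\xi^-$, and put $\xi^+=\xi^-+\dot\sigma$. Then $\xi^->0$ and $\xi^+\ge0$ cannot both hold.
\end{lem}

\noindent{\bf Proof:}
Suppose they do. Both $z=e^U$ and $z=y:=\xi^-+\dot Q$ solve
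\begin{equation}\label{coop}
(e^{-U_i}z_i')'=-(A_Jz)_i,\qquad i\in J,
\end{equation}
and $y(\pm\infty)=\xi^\pm$. At $+\infty$, $\dot U'=-A_Jy$ converges exponentially to $-A_J\xi^+\le0$. So $\dot U$ is bounded above there, and $y_i=\xi_i^+-\int_t^\infty e^{U_i}\dot U_i\ge-Ce^{U_i}$. Hence there is a least $s\in\R$ with $z:=y+se^U\ge0$ on $\R$.

By \eqref{coop}, $e^{-U_i}z_i'$ is non-increasing. If $\xi_i^+>0$, it follows that $z_i\ge\min(\xi_i^-,\xi_i^+)$. If $\xi_i^+=0$, then $e^{-U_i}z_i'\le-c<0$ for large $t$. In that case $z_i\ge c'e^{U_i}$ for large $t$, and $z_i>0$ everywhere. In both cases $z_i\ge c''e^{U_i}$ on $\R$ with $c''>0$, which contradicts the choice of $s$. $\Box$

\medskip

If $U$ is a bubble, so is $U(st)+2\log s$. At $s=1$ this \emph{scaling variation} has $\dot\beta=\beta$ and $\dot\sigma=\sigma$. For invertible $A_J$ it therefore has
\begin{equation}\label{scaling}
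\xi^-=-A_J^{-1}\beta,\qquad \xi^+=A_J^{-1}\gamma .
\end{equation}

The following lemma is a version of \cite[Theorem 2.1]{LZ3} that allows a singular source and missing components. As in that paper, we compare with the radial derivative.

\begin{lem}\label{linear}
Let $\mu_j=2\pi\sigma_j^0\delta_0+F_j(|y|)dy$, $j\in I$, be finite nonnegative measures, not all zero. Assume that $\sigma^0\neq0$ or that $F$ is bounded, and that
\[
F_i'=-\Theta_iF_i,\qquad\text{where}\quad\Theta_i(r)=\frac1{2\pi r}\sum_ja_{ij}\mu_j(B_r).
\]
Let $\phi$ solve $\Delta\phi_i+\sum_ja_{ij}F_j\phi_j=0$ in $\R^2\setminus\{0\}$. Suppose that $|\phi|\le C|y|^{1/2}$ and that $\phi$ has mean zero on every circle $|y|=r$. Then $\phi=\Theta(|y|)\,e\cdot y/|y|$ for some $e\in\R^2$, and $e=0$ if $\sigma^0\ne0$.
\end{lem}

\noindent{\bf Proof:}
By $(H)$, each $\Theta_i$ is comparable to $1/r$ if $\sigma^0\ne0$, and to $\min(r,1/r)$ otherwise. Each $F_j$ is non-increasing and has finite mass, so $r^2F_j\to0$ at $0$ and at $\infty$. If $F_j\not\equiv0$, integrability forces $\lim_{r\to\infty}r\Theta_j>2$. Thus $F_j=O(r^{-2-\varepsilon})$ at infinity for some $\varepsilon>0$. Define
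\[
(T_l\xi)_i(r)=\frac1{2l}\sum_ja_{ij}\int_0^\infty\min\Big(\frac rs,\frac sr\Big)^lF_j(s)\xi_j(s)\,s\,ds .
\]
Using $F_j\Theta_j=-F_j'$ and integrating by parts, we find
\begin{equation}\label{theta}
\Theta=r^{-1}A\sigma^0+T_1\Theta .
\end{equation}

Let $\xi(r)$ be a real Fourier coefficient of $\phi$ of order $l\ge1$. Then $\xi-T_l\xi$ is a combination of $r^{\pm l}$ and is $O(r^{1/2})$, so $\xi=T_l\xi$. Each substitution in this equation improves the exponent at infinity by a fixed amount, until $\xi=O(1/r)$. If $F$ is bounded, the equation also gives $\xi=O(r)$ at $0$. So there is a least $s\ge0$ with $|\xi_i|\le s\Theta_i$ for all $i$, and then $|\xi_i|\le(s/l)(T_1\Theta)_i$. By \eqref{theta} this forces $s=0$ if $l\ge2$ or $\sigma^0\ne0$.

Finally let $l=1$ and $\sigma^0=0$. Take the least $s\in\R$ with $z:=s\Theta-\xi\ge0$. Then $z=T_1z$. If some $F_jz_j\not\equiv0$, this gives $z\ge c\Theta$ with $c>0$, a contradiction. Hence $z=T_1z=0$. $\Box$

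\section{Symmetry of blowup limits}

Let $\Phi(x)=-\frac1{2\pi}\log|x|$. In this section and the next, $B$ is a disc centered at $0$, and $f^k=e^{v^k}$ satisfies
\begin{equation}\label{local}
\left\{\begin{array}{l}
v^k=P^k+g^k\ \text{ on }\bar B,\qquad P^k=A\,\Phi*(f^k1_B),\\[3pt]
g^k\in C^1(\bar B),\qquad |\nabla g^k|\le C,\qquad \int_Bf_i^k\le C,\\[3pt]
f^k\text{ is locally bounded in }\bar B\setminus\{0\},\qquad \max_{i}\max_{\bar B}f_i^k\to\infty .
\end{array}\right.
\end{equation}

We begin with a reflection formula. Suppose that $v=A\,\Phi*(f1_D)+g$ on a closed disc $\bar D$, with $f=e^v$ and $g\in C^1$. Let $H_\lambda=\{y_1>\lambda\}$ and $y^\lambda=(2\lambda-y_1,y_2)$, and assume that the center of $D$ is not in $H_\lambda$. Put
\[
w_i^\lambda(y)=\frac{v_i(y^\lambda)-v_i(y)}{y_1-\lambda},\qquad \eta_j^\lambda(z)=(f_j1_D)(z^\lambda)-(f_j1_D)(z).
\]
With the value $-2\partial_1v_i$ on $y_1=\lambda$, the function $w_i^\lambda(y)$ is continuous in $(\lambda,y)$ for $y\in\bar D\cap\bar H_\lambda$. For $y\in \bar D\cap H_\lambda$,
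\begin{equation}\label{reflect}
w_i^\lambda(y)=\sum_ja_{ij}\int_{H_\lambda}\frac{G_\lambda(y,z)}{y_1-\lambda}\,\eta_j^\lambda(z)\,dz+\frac{g_i(y^\lambda)-g_i(y)}{y_1-\lambda},
\end{equation}
where $G_\lambda(y,z)=\frac1{4\pi}\log\big(1+4(y_1-\lambda)(z_1-\lambda)|y-z|^{-2}\big)$. Since $e^s-1\ge s$,
\begin{equation}\label{eta}
\eta_j^\lambda\ge(z_1-\lambda)f_jw_j^\lambda\ \text{ in }D\cap H_\lambda,\qquad \eta_j^\lambda\ge0\ \text{ in }H_\lambda\setminus D .
\end{equation}
We also have
\begin{equation}\label{green}
\frac{z_1-\lambda}{\pi|y-z^\lambda|^2}\le\frac{G_\lambda(y,z)}{y_1-\lambda}\le\frac C{z_1-\lambda}\Big(1+\log^+\frac{z_1-\lambda}{|y-z|}\Big).
\end{equation}
The lower bound follows from $\log(1+s)\ge s/(1+s)$. For the upper bound use $\log(1+s)\le s$ when $|y-z|\ge(z_1-\lambda)/2$. In the opposite case $y_1-\lambda$ is comparable to $z_1-\lambda$.

The first consequence will be used in Section 6.

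\begin{lem}\label{drift}
If $\partial_1g_i\le-\kappa<0$ on $\bar D$ for all $i$, then $w^\lambda>0$ on $\bar D\cap\bar H_\lambda$ whenever the center of $D$ is not in $H_\lambda$.
\end{lem}

\noindent{\bf Proof:}
The minimum $\omega(\lambda)$ of $w_i^\lambda(y)$ over $i$ and $y\in\bar D\cap\bar H_\lambda$ is continuous. When this set is the rightmost point of $\bar D$, all the mass lies to the left, so $\omega\ge2\kappa$. By \eqref{reflect} and \eqref{eta}, $\omega(\lambda)\ge0$ implies $\omega(\lambda)\ge2\kappa$. So $\omega$ never vanishes. $\Box$

\medskip

Next we use the standard selection of bubbling discs; compare \cite{LWZ}.

\begin{lem}\label{select}
There are finite sets $\Sigma_k\to\{0\}$ of fixed cardinality, containing a maximum point $p_k$ of $\max_if_i^k$, such that
\begin{equation}\label{dist}
\operatorname{dist}(x,\Sigma_k)^2f_i^k(x)\le C\qquad\text{on }\bar B .
\end{equation}
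For $q\in\Sigma_k$ let $\epsilon(q)=(\max_if_i^k(q))^{-1/2}$. Then $\epsilon(q)\to0$ and $\int_{B(q,\epsilon(q))}\sum_if_i^k\ge c>0$. Moreover $|q-q'|/\epsilon(q)\to\infty$ for every other $q'\in\Sigma_k$.
\end{lem}

\noindent{\bf Proof:}
Start with $\Sigma_k=\{p_k\}$. If \eqref{dist} fails, add a maximum point of $\operatorname{dist}(x,\Sigma_k)^2\max_if_i^k$, and repeat. For each chosen $q$ and each fixed $R$, we have $f_i^k\le(1+o(1))\epsilon(q)^{-2}$ on $B(q,R\epsilon(q))$. If $q'$ is chosen after $q$, then $|q-q'|/\epsilon(q')\to\infty$ by construction, and this bound gives $|q-q'|/\epsilon(q)\to\infty$. By \eqref{local} it also gives $|\nabla v^k|\le C/\epsilon(q)$ on $B(q,\epsilon(q))$, whence the lower bound on the mass. These discs are disjoint, so the process stops. $\Box$

\medskip

Given $q_k\in\Sigma_k$ and $r_k\to0$, the densities $r_k^2f^k(q_k+r_ky)$ converge vaguely to a vector $\mu$ of finite measures on $\R^2$. We call $\mu$ a \emph{blowup limit}. Each rescaled point of $\Sigma_k$ converges or tends to infinity; let $Z$ be the set of finite limits. By \eqref{local} and \eqref{dist}, the rescaled gradients of $P^k$ and $v^k$ converge to $A\,\nabla\Phi*\mu$ locally uniformly off $Z$. The rescaled densities also converge locally uniformly there.

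\begin{prop}\label{symm}
The components of a nonzero blowup limit are radially symmetric about a common point.
\end{prop}

\noindent{\bf Proof:}
It suffices to find a line of symmetry of $\mu$ in every direction. Indeed, two orthogonal lines give a center of symmetry. A nonzero finite measure has at most one such center, so all the lines pass through it. After a rotation, we look for a line $y_1=\lambda$. We write $v$ and $f$ for the rescaled functions.

\medskip
\noindent{\bf Step one: the choice of discs.}
Let $R_0$ be so large that $Z\subset B_{R_0/2}$ and that $B_{R_0}$ carries more than half of the mass of $\sum_j\mu_j$. Let $R_k\to\infty$ so slowly that
\[
f_j(y)\le C|y|^{-2}\quad(R_0\le|y|\le4R_k),\qquad \int_{B_{4R_k}}f_j\to\mu_j(\R^2).
\]
Here $C$ does not depend on $R_0$. Let $D$ be the disc of center $(-R_0,0)$ and radius $R_k$. On $\bar D$ we have $v=A\,\Phi*(f1_D)+g$, where
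\[
\delta_k:=\max_i\max_{\bar D}|\nabla g_i|\le C(r_k+R_k^{-1})\to0 .
\]
Let $|\lambda|\le R_0$ and $E=(D\cap H_\lambda)\setminus B_{R_0}$. On $E$ we have $z_1-\lambda\le2|z|$. We use \eqref{green} and split $E$ according to whether $|y-z|\ge\varepsilon|z|$, where $0<\varepsilon<1/4$. This gives
\[
\int_E\frac{G_\lambda(y,z)}{y_1-\lambda}(z_1-\lambda)f_j(z)\,dz\le C\log\frac1\varepsilon\Big(\int_Ef_j+\varepsilon^2\Big).
\]
Fix $\varepsilon$ small and then $R_0$ large. For large $k$, all $i$ and all $y\in H_\lambda$ we then have
\begin{equation}\label{small}
\sum_ja_{ij}\int_E\frac{G_\lambda(y,z)}{y_1-\lambda}(z_1-\lambda)f_j(z)\,dz\le\frac12 .
\end{equation}

\noindent{\bf Step two: a conditional estimate.}
Suppose that
\begin{equation}\label{core}
w^\lambda\ge0\quad\text{in }B_{R_0}\cap H_\lambda .
\end{equation}
Let $s$ be the maximum of the negative parts of the $w_i^\lambda$ on $\bar D\cap\bar H_\lambda$. By \eqref{eta}, the negative part of $\eta_j^\lambda$ on $H_\lambda$ is at most $s(z_1-\lambda)f_j1_E$. So \eqref{reflect} and \eqref{small} give
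\[
w_i^\lambda(y)\ge\sum_ja_{ij}\int_{H_\lambda}\frac{G_\lambda(y,z)}{y_1-\lambda}(\eta_j^\lambda)^+dz-\frac s2-2\delta_k .
\]
In particular $s\le4\delta_k$. Using $(H)$ and the lower bound in \eqref{green}, we conclude that
\begin{equation}\label{asym}
\omega_k(\lambda):=\min_i\min_{\bar B_{R_0}\cap\bar H_\lambda}w_i^\lambda\ge c\sum_j\int_{H_\lambda}\frac{z_1-\lambda}{(1+|z|)^2}|\eta_j^\lambda|\,dz-C\delta_k ,
\end{equation}
with $c,C>0$ independent of $k$ and $\lambda$.

\medskip
\noindent{\bf Step three: moving the line.}
For large $k$ we have $\omega_k(-R_0)\le0$. Otherwise the reflection of $B_{R_0}$, which is disjoint from $B_{R_0}$, would carry at least as much mass as $B_{R_0}$, contrary to the choice of $R_0$. Let $\lambda_k$ be the largest $\lambda\in[-R_0,R_0]$ with $\omega_k(\lambda)\le0$. Then \eqref{core} holds at $\lambda_k$, by continuity if $\lambda_k<R_0$ and vacuously if $\lambda_k=R_0$. So the integrals in \eqref{asym} at $\lambda=\lambda_k$ tend to zero. Hence $\mu$ is symmetric about the line $y_1=\lim\lambda_k$. $\Box$

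\begin{cor}\label{simple}
We have $\Sigma_k=\{p_k\}$. With $\epsilon_k=\epsilon(p_k)$,
\begin{equation}\label{basic}
f_i^k(x)\le C(\epsilon_k+|x-p_k|)^{-2},\qquad |\nabla P^k(x)|\le C(\epsilon_k+|x-p_k|)^{-1}.
\end{equation}
Every blowup limit is radial about the origin. The weak limit of $\sum_jc_jf_j^k\,dx$ has an atom of mass at least $8\pi$ at $0$.
\end{cor}

\noindent{\bf Proof:}
If $\Sigma_k$ had two points, rescaling by their distance would give a limit with two atoms, which is not radial. So \eqref{basic} follows from \eqref{dist} and \eqref{local}. If $r_k/\epsilon_k\to0$, the limit is zero. If $r_k/\epsilon_k\to\infty$, it has an atom at the origin, which must be its center. If $r_k$ is comparable to $\epsilon_k$, its nonzero components come from a smooth radial solution of a subsystem. They decrease strictly from the center, and one of them is maximal at the origin. So the center is the origin. Lemma \ref{ident}(b), applied to this solution, gives the last assertion. $\Box$

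\section{The pointwise estimate}

\begin{thm}\label{localthm}
Under \eqref{local} there are $\delta,C>0$ such that, along a subsequence,
\[
\big|v^k(x)-V\big(|x-p_k|;v^k(p_k)\big)\big|\le C|x-p_k|^{1/2},\qquad |x-p_k|\le\delta .
\]
\end{thm}

\noindent{\bf Proof:}
Translate so that $p_k=0$, and work in a fixed small disc $\bar B_{\delta_1}$. A bar over a function denotes its mean over the circle $|x|=r$. Let $\phi^k=P^k-\bar P^k$. We claim that
\begin{equation}\label{osc}
\Lambda_k:=\max_{0<|x|\le\delta_1}|x|^{-1/2}|\phi^k(x)|\le C .
\end{equation}

Suppose that $\Lambda_k\to\infty$, and let the maximum be attained on $|x|=r_k$. By \eqref{basic}, $\phi^k$ is bounded, so $r_k\to0$. Let $\mu$ be the blowup limit at scale $r_k$, with densities $F_j$ off the origin. Since $\mu$ is radial, $s_k:=\Lambda_kr_k^{1/2}=\max_{|x|=r_k}|\phi^k|\to0$. Also $r_k/s_k\to0$. Put $\hat\phi^k(y)=\phi^k(r_ky)/s_k$. Then $|\hat\phi^k|\le|y|^{1/2}$, with equality somewhere on $|y|=1$.

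We have $-\Delta\phi^k=A(f^k-\bar f^k)$. For $|x|=O(r_k)$,
\[
f_j^k=e^{\bar P_j^k+g_j^k(0)}\big(1+\phi_j^k+O(s_k^2+r_k)\big).
\]
By elliptic estimates, $\hat\phi^k$ converges in $C^1_{loc}(\R^2\setminus\{0\})$ to a nonzero solution of
\[
\Delta\phi_i+\sum_ja_{ij}F_j\phi_j=0,\qquad |\phi|\le|y|^{1/2},
\]
with mean zero on circles. There are three cases.

If $r_k/\epsilon_k\to0$, then $\phi$ is harmonic, hence zero. If $r_k/\epsilon_k\to\infty$, then $\mu$ has an atom, and $\phi=0$ by Lemma \ref{linear}. If $r_k$ is comparable to $\epsilon_k$, the convergence holds in $C^1_{loc}(\R^2)$, and $\phi=\Theta(|y|)\,e\cdot y/|y|$ with $\Theta'(0)>0$. Some component $v_i^k$ is maximal at $0$, so $\nabla\phi_i^k(0)=-\nabla g_i^k(0)$ is bounded. Thus $\nabla\hat\phi_i^k(0)=O(r_k/s_k)\to0$, and $e=0$. Each case is a contradiction, so \eqref{osc} holds.

Now let $W(t)=\bar P^k(e^t)+g^k(0)+2t$. By \eqref{osc},
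\[
v^k(x)=W(t)-2t+O(e^{t/2})\qquad\text{for }|x|=e^t .
\]
Also $W''=-Ae^{2t}\bar f^k(e^t)$, and $e^{2t}\bar f^k$ is bounded by \eqref{basic}. So $W$ satisfies the hypotheses of Lemma \ref{gronwall}, with $\alpha=v^k(0)$ and with $K$ independent of $k$. That lemma completes the proof. $\Box$

\section{The critical parameters}

The computation of the degree needs a slightly larger class of problems. Let $X$ be either $M$ or a finite disjoint union of closed discs, with a smooth area element $dV$. Let $K(x,y)$ be a kernel that is smooth off the diagonal and equals $\Phi(x-y)$ plus a smooth function in isothermal coordinates. For continuous $h_i\ge0$ and a number $R\ge0$, define a compact map $T$ on $C(X)^n$ by
\begin{equation}\label{T}
T(u)=A\int_XK(\cdot,y)f(y)\,dV(y),\qquad f_i=\frac{\rho_ih_ie^{u_i}}{R+\int_Xh_ie^{u_i}dV}.
\end{equation}
When $X=M$, $R=0$ and $K$ is the Green function $G$, the fixed points of $T$ are the solutions of \eqref{sys}.

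Consider fixed points $u^k$ with data $(K^k,h^k,R^k,\rho^k)$. We always assume that the $K^k$ are convex combinations of two fixed kernels, that $h^k$ is bounded, that $R^k+\int h_i^k\ge c>0$, and that $\rho^k\to\rho\in(0,\infty)^n$. Then $u^k\ge-C$, so
\[
f_i^k=h_i^ke^{u_i^k-L_i^k}\qquad\text{with constants } L_i^k\ge-C .
\]
Let $f^kdV\rightharpoonup\mu$. Suppose that $\sum_ja_{ij}\mu_j(\{p\})<4\pi$ for all $i$. The Brezis--Merle inequality \cite{BM} then bounds every $e^{u_i^k}$ in $L^q$ near $p$ for some $q>1$, and so $u^k$ is bounded near $p$. The remaining points are finite in number, and we call them the \emph{blowup points}. A blowup point is \emph{regular} if it is interior and $\log h^k$ is bounded in $C^1$ near it. In a small coordinate disc about a regular blowup point, the densities of $f^kdV$ with respect to $dx$ satisfy \eqref{local}. Theorem \ref{profile} therefore follows from Theorem \ref{localthm}.

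\begin{prop}\label{apriori}
If $R^k$ is bounded, $\max|u^k|\to\infty$ and all blowup points are regular, then $\rho\in\Gamma(A)$.
\end{prop}

\noindent{\bf Proof:}
The estimate \eqref{est} holds at each blowup point $p^\nu$. Put $\alpha_k^\nu=v^k(p_k^\nu)+2\log\delta$, so that $V(r;\alpha_k^\nu)=V(\delta r;v^k(p_k^\nu))+2\log\delta$. By \eqref{est}, $m(\alpha_k^\nu)$ is bounded. Since $u^k$ is bounded on $|x-p_k^\nu|=\delta$, we also have $b(\alpha_k^\nu)=-L^k+O(1)$ for every $\nu$.

We may assume that $L_i^k\to\infty$ for $i$ in some set $J$, and that $L_i^k$ is bounded for $i\notin J$. For $i\notin J$, Lemma \ref{half}(b) and \eqref{est} show that $\mu_i$ has no atom. So $J\ne\emptyset$. For $i\in J$ we have $\int f_i^k\,dV=\rho_i^k-R^ke^{-L_i^k}\to\rho_i$, and $f_i^k\to0$ away from the blowup points. The error in \eqref{est} vanishes at $p_k^\nu$, so $\sum_\nu m_i(\alpha_k^\nu)\to\rho_i$. $\Box$

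\medskip

\noindent{\bf Proof of Theorem \ref{critical}:}
One direction is Proposition \ref{apriori}. Conversely, let $\rho\in\Gamma(A)$, with $J$ and $\alpha_k^\nu$ as in Definition \ref{defG}. Choose $N$ disjoint isothermal unit discs in $M$ with centers $p^\nu$, and write $dV_g=e^\psi dx$ in them. By Lemma \ref{half}(b) there is $\delta<1$ such that
\[
\sum_\nu\int_{B_\delta}e^{V_i(|x|;\alpha_k^\nu)}dx<\rho_i/2\qquad\text{for all }k\text{ and all }i\notin J .
\]
Let $0\le\zeta_\nu\le1$ be a smooth function supported in the $\nu$-th copy of $B_\delta$ and equal to $1$ on $B_{\delta/2}$. Define
\[
f_i^k\,dV_g=\sum_\nu\zeta_\nu e^{V_i(|x|;\alpha_k^\nu)}dx+s_i^k\Big(1-\sum_\nu\zeta_\nu\Big)dV_g .
\]
For $i\in J$ take $s_i^k=e^{b_i(\alpha_k^1)}$. For $i\notin J$ choose $s_i^k$ so that $\int f_i^kdV_g=\rho_i$. In both cases $\log s_i^k-b_i(\alpha_k^\nu)$ is bounded. Put
\[
\rho^k=\int_Mf^kdV_g,\qquad u^k=A\int_MG(\cdot,y)f^k(y)\,dV_g,\qquad h_i^k=f_i^ke^{-u_i^k}/s_i^k .
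\]
Then $u^k$ solves \eqref{sys} with data $(\rho^k,h^k)$.

By Lemma \ref{half}(a) and the ODE, $\log(f_i^k/s_i^k)$ is bounded with all its derivatives on compact sets that avoid the $p^\nu$. Hence $\rho^k\to\rho$, and the same local bounds hold for $u^k$ and $\log h^k$. In each $B_{\delta/2}$,
\[
\Delta\log h_i^k=-\Delta\psi-e^\psi(A\rho^k)_i .
\]
So $\log h^k$ is bounded with all its derivatives on the whole of $M$, and a subsequence converges in $C^\infty$. For $i\in J$ the density $f_i^k$ concentrates, so $\max|u^k|\to\infty$. $\Box$

\section{The degree formula}

Fix $\rho\notin\Gamma(A)$. Let $\varphi$ be a Morse function on $M$ with $n_j$ critical points of index $j$. We compose $\varphi$ with a diffeomorphism and multiply it by a positive constant, so that the critical points $z$ are the centers of disjoint closed isothermal unit discs $X_z$ in which $\varphi-\varphi(z)$ is one of
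\[
|x|^2,\qquad x_1^2-x_2^2,\qquad -|x|^2 .
\]
Let $Y_z\subset X_z$ be the open disc $|x|<1/4$. For a set $S$ of critical points write $X_S$ and $Y_S$ for the corresponding unions. Fix a radial cut-off function equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$, and let $\zeta_S$ be the sum of its copies on the discs of $X_S$. Let $K_0(x,y)=\Phi(x-y)$ if $x$ and $y$ lie in the same disc, and $K_0=0$ otherwise. We use two homotopies of the map \eqref{T}, with $s\in[0,1]$:
\begin{enumerate}
\item[(I)] $X=M$, $K=G$ and $h_i=(1-s+s\zeta_S)e^{\tau\varphi}$;
\item[(II)] $X=X_S$, $K=(1-s)G+sK_0$ and $h_i\,dV=\zeta_S\,e^{\tau(\varphi-s\varphi(z))+(1-s)\psi}dx$ on $X_z$.
\end{enumerate}
As before, $dV_g=e^\psi dx$. For $R>1$ define open subsets of $C(X)^n$ by
\[
\mathcal O_S=\Big\{u:\ \max_i\max_{X\setminus Y_S}u_i<\log R,\quad \max_i\max_{\bar Y_z}u_i>\log R\ \text{ for all }z\in S\Big\}.
\]
For $X=M$ these sets are pairwise disjoint.

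\begin{lem}\label{localize}
There is $\tau_0$ with the following property. If $\tau$ lies in a compact subset of $[\tau_0,\infty)$ and $R$ is large enough, then:
\begin{enumerate}
\item[(a)] the maps in {\rm(I)} and {\rm(II)} have no fixed point on $\partial\mathcal O_S$, and none in $\mathcal O_S$ if $|S|>N_0$;
\item[(b)] for $s=0$, every fixed point of {\rm(I)} lies in some $\mathcal O_S$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Consider fixed points $u^k$ with $R^k\to\infty$ and $\tau$ bounded, where either $u^k\in\overline{\mathcal O}_S$ or we are in the situation of (b). In the first case $f_i^k\le\rho_ih_i^k$ outside $Y_S$, so the blowup points lie in $\bar Y_S$. In both cases the cut-off factor equals $1$ on a neighborhood of fixed size of each blowup point. So these points are regular, and by Corollary \ref{simple} there are at most $N_0$ of them. Away from them $u^k$ is bounded, and therefore $f^k\to0$.

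We claim that for large $\tau_0$ every blowup point $p$ lies in one of the discs $\{|x|<1/8\}\subset X_z$. Suppose not. Then there is an isothermal coordinate centered at $p$ in which $\partial_1\varphi\le-c$ on $B_{4\delta}$ and the cut-off factor equals $1$ there. We obtain it from a fixed finite atlas by a rigid motion, so $c,\delta>0$ do not depend on $p$ or $\tau$. Choose a disc $D$ with center $(-\delta,0)$ and radius in $[2\delta,3\delta]$ whose boundary is at distance at least $\delta/(2N_0+2)$ from all blowup points. Let $e^{v^k}dx=f^kdV$, and write $v^k=A\,\Phi*(e^{v^k}1_D)+g^k$ on $\bar D$. Since $f^k\to0$ away from the blowup points, for large $k$ we have
\[
\partial_1g_i^k\le-c\tau+C\quad\text{on }\bar D,
\]
with $C$ independent of $\tau$. Take $\tau_0>C/c$. Lemma \ref{drift} gives $v^k(y^\lambda)\ge v^k(y)$ for $-\delta\le\lambda<0$ and $y$ near $p$. So a whole segment consists of blowup points, which is impossible. This proves the claim.

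Now let $S'$ be the set of $z$ for which $Y_z$ contains a blowup point. Then $|S'|\le N_0$, and $u^k$ is bounded outside $Y_{S'}$. Since $f_i^k\le Ce^{u_i^k}/R^k$, we have $\max_i\max_{\bar Y_z}u_i^k-\log R^k\to\infty$ for $z\in S'$. Hence $u^k\in\mathcal O_{S'}$ for large $k$. If $u^k\in\overline{\mathcal O}_S$, this forces $S'=S$. Both assertions follow by contradiction. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{degree}:}

\smallskip
\noindent{\bf Step one: localization.}
By Proposition \ref{apriori}, $d_\rho(M)$ does not change if we take $h_i=e^{\tau\varphi}$ and increase $R$ from $0$ to any finite value. Take $\tau$ large, and then $R$ large. By Lemma \ref{localize}(b), $d_\rho(M)$ is the sum over $S$ of the degrees of $\mathrm{Id}-T$ in $\mathcal O_S$.

For bounded $\tau$ and $R$, the fixed points of (I) and (II) in $\overline{\mathcal O}_S$ are uniformly bounded, by Proposition \ref{apriori}. So by Lemma \ref{localize}(a) the degree in $\mathcal O_S$ is constant along both homotopies. At the end of (I), $T(u)$ depends only on the restriction of $u$ to $X_S$, and $T(u)$ is bounded outside $X_S$ independently of $R$. By the commutativity property of the fixed point index, the degree at the end of (I) equals the degree at the start of (II).

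The problem at the end of (II) depends only on $\tau$, $R$ and the numbers $l_0,l_1,l_2$ of points of $S$ of each index. Its degree does not depend on $\tau$ large and $R$ large, again by Lemma \ref{localize}(a). Call it $D(l_0,l_1,l_2)$. It vanishes if $l_0+l_1+l_2>N_0$. For $S=\emptyset$ the homotopy (I) ends with $T=0$, so $D(0,0,0)=1$. We have shown that
\[
d_\rho(M)=\mathcal P(n_0,n_1,n_2):=\sum_{l_0+l_1+l_2\le N_0}D(l_0,l_1,l_2)\binom{n_0}{l_0}\binom{n_1}{l_1}\binom{n_2}{l_2},
\]
where the polynomial $\mathcal P$ depends only on $A$ and $\rho$.

\medskip
\noindent{\bf Step two: elimination of the minima and saddles.}
For all integers $a,b\ge1$, the surface $M$ has a Morse function with $(n_0,n_1,n_2)=(a,a+b-\chi,b)$. So
\[
\mathcal P(a,a+b-\chi,b)=\mathcal P(1,2-\chi,1)
\]
for all such $a,b$ and all $\chi\in\{2,0,-2,\dots\}$. This is therefore an identity of polynomials in $(a,b,\chi)$. Substituting $a=0$ and $b=\chi$, we get
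\begin{equation}\label{poly}
d_\rho(M)=\mathcal P(0,0,\chi)=\sum_{l=0}^{N_0}\binom\chi lD(0,0,l).
\end{equation}

\noindent{\bf Step three: the contribution of the maxima.}
We use the following standard fact; see \cite{IV}. Let the circle act continuously by linear isometries on a Banach space. Let $T$ be compact and equivariant, with no fixed point on the boundary of a bounded invariant open set. Then the degree of $\mathrm{Id}-T$ in this set equals the degree of its restriction to the subspace of fixed vectors. The problem defining $D(0,0,l)$ is invariant under simultaneous rotation of its $l$ discs. So $D(0,0,l)$ can be computed among radial functions.

On radial densities in the unit disc, convolution with $\Phi$ is the Dirichlet Green operator. Thus \eqref{radial} is the fixed point problem \eqref{T} on $N$ discs with $K=K_0$, $h_i=1$ and $R=0$. The potential of a radial density of bounded mass is bounded away from the center, so only the centers can be blowup points. By Proposition \ref{apriori}, $d_N(\rho)$ is well defined. It does not change if we deform $h_i$ linearly to the cut-off of $e^{-\tau|x|^2}$ and take $R$ large. The last paragraph of the proof of Lemma \ref{localize} and the decomposition of Step one now apply in the radial class. They give
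\[
d_N(\rho)=\sum_l\binom NlD(0,0,l),\qquad N\ge0 .
\]
Binomial inversion and \eqref{poly} yield \eqref{formula}.

Finally, \eqref{poly} gives $d_\rho(M)=1$ if $\chi=0$. Let $L$ be the least common multiple of $1,\dots,N_0$, with $L=1$ if $N_0=0$. Since $l\binom\chi l=\chi\binom{\chi-1}{l-1}$, the integer $L(d_\rho(M)-1)$ is a multiple of $\chi$. So $d_\rho(M)=0$ implies that $\chi$ divides $L$. $\Box$

\section{The size of the critical set}

\subsection{Towers}
Concentric bubbles at different scales do occur in Liouville systems; see for instance the constructions in \cite{BP}. We record only their numerical data. A \emph{tower} consists of disjoint nonempty sets $J_1,\dots,J_L\subset I$, called its levels, of numbers $\ell_1\ge\dots\ge\ell_L>0$, and of a $(J_l,\beta^l)$-bubble for each $l$, taken modulo translation. We require that
\[
\beta_i^l=2-\sum_{j\in J_1\cup\dots\cup J_{l-1}}a_{ij}\sigma_j>0,\qquad i\in J_l ,
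\]
where the $\sigma_j$ are the masses of the bubbles. The \emph{support} of the tower is $\bigcup J_l$, and we set $\sigma_j=0$ off the support. For $i\in J_l$ put
\begin{equation}\label{Lam}
\Lambda_i=\ell_l\gamma_i+\sum_{l'>l}\ell_{l'}\sum_{j\in J_{l'}}a_{ij}\sigma_j,\qquad\text{where}\quad \gamma_i=\sum_{j\in J_1\cup\dots\cup J_l}a_{ij}\sigma_j-2 .
\end{equation}
We remove the translations by setting one entry of $\alpha$ equal to $0$ in each level. Then $\sigma$ and $\Lambda$ are analytic functions of the remaining entries and of the $\ell_l$. The number of these parameters equals the size of the support.

\begin{lem}\label{towers}
If $\rho\in\Gamma(A)$, there are a nonempty set $J_0\subset I$, a unit vector $\lambda\in(0,\infty)^{J_0}$ and finitely many towers supported in $J_0$ such that
\begin{equation}\label{match}
\Lambda_i^\nu=\lambda_i\quad\text{for all }i\text{ in the support of the }\nu\text{-th tower},
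\end{equation}
and $\rho_i=2\pi\sum_\nu\sigma_i^\nu$ for $i\in J_0$.
\end{lem}

\noindent{\bf Proof:}
In Definition \ref{defG} let $T_k=|b(\alpha_k^1)|\to\infty$ and $\lambda=-\lim b(\alpha_k^1)/T_k\ge0$. Let $J_0=\{i:\lambda_i>0\}$, a nonempty subset of $J$. Fix $\nu$. Let $U^k(t)=V(e^t;\alpha_k^\nu)+2t$, and let $t_i^k$ be the maximum point of $U_i^k$ on $t\le0$.

We use Lemma \ref{half}(a). If $U_i^k(t_i^k)\to-\infty$, the mass of $e^{U_i^k}$ on $t\le0$ tends to $0$. Otherwise we may assume that $U_i^k(t_i^k)$ is bounded, and we call $i$ active. Then $e^{U_i^k}\le C(1+|t-t_i^k|)^{-2}$, and the mass tends to some $\sigma_i>0$. By Lemma \ref{half}(c), $\ell(i)=\lim|t_i^k|/T_k$ is finite, and it is positive exactly when $i\in J_0$.

Put two active indices $i,j\in J_0$ in the same level if $t_i^k-t_j^k$ is bounded, and number the levels from left to right. Translated to the $l$-th level, the components in $J_l$ converge to a solution of $U''=-A_{J_l}e^U$ with masses $\sigma_i$ and with $U'(-\infty)=\beta^l$. The masses are finite, so $\beta^l>0$. This gives a tower, with $\ell_l=\ell(i)$ for $i\in J_l$. Integrating $(U_i^k)'$ over $[t_i^k,0]$ and dividing by $T_k$, we get
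\[
\lambda_i=\sum_{j\text{ active}}a_{ij}\sigma_j\min\big(\ell(i),\ell(j)\big)-2\ell(i)=\Lambda_i .
\]
We discard those $\nu$ that have no active index in $J_0$. $\Box$

\subsection{Proof of Theorem \ref{size}}
There are countably many choices of $J_0$, of the number of towers and of their levels. Fix one. The parameters that satisfy \eqref{match} form a semianalytic set, which is a countable union of analytic manifolds \cite{BiM}. By Sard's theorem, it suffices to show that on each of these manifolds the map $\sum_\nu\sigma^\nu$ has rank less than $|J_0|$ everywhere. A dot denotes the derivative along a tangent vector. Since $|\lambda|=1$, it is enough to prove, for each tower, that
\begin{equation}\label{rigid}
\dot\Lambda=0\quad\text{implies}\quad\dot\sigma=0 .
\end{equation}
We use this criterion except in case (1) and for one type of tower in case (2).

\medskip
\noindent{\bf Case (1).}
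Let $K_l=J_1\cup\dots\cup J_l$. Summing Lemma \ref{ident}(c) over the first $l$ levels gives $\sum_{i,j\in K_l}d_ia_{ij}\sigma_i\sigma_j=4\sum_{i\in K_l}d_i\sigma_i$. Hence
\[
\sum_{i\in K_l}d_i\Big(\sum_{j\in K_l}a_{ij}\sigma_j-2\Big)\dot\sigma_i=0 .
\]
Multiply by $\ell_l-\ell_{l+1}$, with $\ell_{L+1}=0$, and sum over $l$. The result is $\sum_id_i\lambda_i\dot\sigma_i=0$. This holds for every tower, so the rank is less than $|J_0|$.

\medskip
\noindent{\bf Case (2).}
A level with a single index $k$ has $a_{kk}\sigma_k=2\beta_k=2\gamma_k$. So if all levels are singletons, $\sigma$ is constant.

Suppose that one level is $J_l=\{i,j\}$. Its vector $\beta$ is constant. It equals $\two$ if $l=1$, and is proportional to $(a_{kk}-2a_{ik},a_{kk}-2a_{jk})$ if $l=2$. Thus $q_{ij}(\beta)\ne0$. Apply Lemma \ref{ident}(c) with $(d_i,d_j)=(a_{ji},a_{ij})$ to get
\[
q_{ij}(\gamma)-q_{ij}(\beta)=\det A_{J_l}\sum_{r\in J_l}d_r(A_{J_l}\sigma-2\beta)_r\,\sigma_r=0 .
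\]
Let $\dot\Lambda=0$. If a level $\{k\}$ follows, then $\ell_2\sigma_k=2\Lambda_k/a_{kk}$ has zero derivative. In every case \eqref{Lam} therefore shows that $\ell_l(\gamma_i,\gamma_j)$ has zero derivative. Since $q_{ij}(\ell_l\gamma)=\ell_l^2q_{ij}(\beta)$, we get $\dot\ell_l=0$. Then $\dot\gamma_i=\dot\gamma_j=0$, and so $\dot\sigma=0$. This proves \eqref{rigid} for these towers.

The remaining towers have the single level $I$. For them $J_0=I$ and $A\sigma=\two+\lambda/\ell_1$. So the differential of $\sum_\nu\sigma^\nu$ maps $\ker d\lambda$ into the line $\R A^{-1}\lambda$. If $d\lambda$ has rank at most $1$, we are done. Suppose it has rank $2$. For each such tower, the range of the differential of $\Lambda$ in its three parameters contains $\lambda^\perp$, and it contains $\lambda$ by homogeneity in $\ell_1$. So this differential is bijective, and \eqref{rigid} holds.

\medskip
\noindent{\bf Case (3).}
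We may assume $n\ge2$. Replacing $e^{U_j}$ by $a_{jj}e^{U_j}$, we may also assume $a_{jj}=1$. Let $\theta=\max_i\sum_{j\ne i}a_{ij}$. All constants below are absolute, and vectors carry the maximum norm. By Lemma \ref{ident}(a), on the support we have $\sigma_i=4+O(\theta)$ and $\beta_i,\gamma_i=2+O(\theta)$. Also $A_{J_l}^{-1}=\mathrm{Id}+O(\theta)$.

Let $\dot\Lambda=0$. Put $e_l=\dot\ell_l/\ell_l$ and $s=\max(|\dot\sigma|,|e|)$, and suppose that $s>0$. We divide the derivative of \eqref{Lam} by $\ell_l$ and use $\ell_{l'}\le\ell_l$. This gives
\[
\dot\sigma_i=-2e_l+O(\theta s),\qquad i\in J_l .
\]
Since $\dot\beta^l=O(\theta s)$, the variation of the $l$-th bubble has $\xi^-=O(\theta s)$ and $\xi^+=-2e_l\one+O(\theta s)$. Subtract $C\theta s$ times the scaling variation \eqref{scaling}. For large $C$ this makes $\xi^->0$, while still $\xi^+=-2e_l\one+O(\theta s)$. Lemma \ref{order} gives $e_l\ge-C\theta s$. The opposite tangent vector gives $e_l\le C\theta s$. Hence $s\le C\theta s$, which is false if $\theta_0$ is small. So \eqref{rigid} holds.

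\medskip
\noindent{\bf Case (4).}
By Lemma \ref{ident}(b), $\sum_{j\in J_1}a_{ij}\sigma_j\ge2$ for $i\notin J_1$. So every tower has one level $J$. If $\dot\Lambda=0$, then $\dot\beta=0$ and $\dot\sigma=-eA_J^{-1}\gamma$, where $e=\dot\ell_1/\ell_1$. Adding $e$ times the scaling variation, we obtain $\xi^-=-2eA_J^{-1}\one$ and $\xi^+=0$. Lemma \ref{order}, applied to this variation and to its negative, gives $e=0$. So \eqref{rigid} holds. $\Box$

\subsection{Proof of Theorem \ref{example}}
We start with the $3\times3$ matrix $A$. Use the coordinates
\[
x=\frac{\sigma_1+\sigma_3}2,\qquad S=\sigma_1+\sigma_2+\sigma_3,\qquad \kappa=\frac{\sigma_1-\sigma_3}{S-1}.
\]
For an $(I,\two)$-bubble we then have
\begin{equation}\label{gam}
\gamma=A\sigma-\two=(S-1)(2+\kappa,\,2-\kappa,\,2).
\end{equation}

\noindent{\bf Step one: the masses near $\kappa=0$.}
For $0<x<1$ let $\sigma=(x,2-2x,x)$. Then $A\sigma=4\cdot\one$, and $e^{U_i}=\frac12\sigma_i\cosh^{-2}t$ defines a bubble with these masses. The matrix $B=\frac14A\operatorname{diag}(\sigma)$ is stochastic and singular, and its trace is $1+x/4$. So its eigenvalues are $1$, $0$ and $x/4$.

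Let $\dot\alpha$ be an eigenvector of $B$ with eigenvalue $\mu\in\{0,x/4\}$. Then $\dot U=\phi(t)\dot\alpha$, where
\[
\phi''+2\mu\cosh^{-2}t\;\phi=0,\qquad\phi(-\infty)=1,
\]
and $\dot\sigma=\frac12\big(\int_\R\phi\cosh^{-2}t\,dt\big)\operatorname{diag}(\sigma)\dot\alpha$. The integral is nonzero. This is clear for $\mu=0$. For $\mu=x/4$ its vanishing would make $\phi$ bounded, and then $2\mu\in(0,2)$ would be an eigenvalue of $-\Delta$ on the unit sphere.

So the map $\alpha\mapsto\sigma$, taken modulo translation, is an immersion at this point. Let $w$ be the row vector with $wB=w$ and $\sum w_i=1$. It annihilates both eigenvectors above, so the tangent plane of the image is $wA\dot\sigma=0$. With $p=w_1-w_2$ we have $wA=(2+p,2,2-p)$. The equation $wB=w$ then gives $w_1=x(2+p)/4$ and $w_2=1-x$. Hence
\[
p(x)=\frac{6x-4}{4-x},\qquad p'(x)=\frac{20}{(4-x)^2},
\]
and the tangent plane is $2\dot S+p\dot\kappa=0$. Thus near each of these points there is an analytic surface of masses of bubbles,
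\[
S=S(x,\kappa)=2-\tfrac12p(x)\kappa+O(\kappa^2).
\]

\noindent{\bf Step two: sums of two bubbles.}
Take two such bubbles $U^1,U^2$ with the same small $\kappa$, and with $x_1,x_2$ near two distinct points of $(0,1)$. Write $S_\nu=S(x_\nu,\kappa)$. By \eqref{gam}, both translates $U^\nu(t+k/(S_\nu-1))$ take the value $-k(2+\kappa,2-\kappa,2)+O(1)$ at $t=0$. Their masses on $t\le0$ tend to $\sigma^1$ and $\sigma^2$. So Definition \ref{defG}, with $J=I$, shows that $2\pi(\sigma^1+\sigma^2)\in\Gamma(A)$.

The numbers $x_1+x_2$, $S_1+S_2$ and $\kappa$ are local coordinates of $\sigma^1+\sigma^2$, because the difference of its first and third entries is $\kappa(S_1+S_2-2)$. Their Jacobian with respect to $(x_1,x_2,\kappa)$ is
\[
\partial_xS(x_2,\kappa)-\partial_xS(x_1,\kappa)=\tfrac12\big(p'(x_1)-p'(x_2)\big)\kappa+O(\kappa^2).
\]
This is nonzero for small $\kappa\ne0$. So the vectors $2\pi(\sigma^1+\sigma^2)$ cover a nonempty open set $\mathcal U\subset\Gamma(A)$.

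\medskip
\noindent{\bf Step three: the matrix $\hat A$.}
A direct computation gives $\det\hat A=1/4$. Let $(W_1,W_2,W_3)$ be one of the translates used in Step two. Define $W_4$ on $t\le0$ by
\[
W_4''=-\sum_{j\le3}\hat a_{4j}e^{W_j},\qquad W_4'(-\infty)=2,\qquad W_4(0)=0 .
\]
Since $\sum_{j\le3}\hat a_{4j}\sigma_j\le S/4<1$, we have $W_4'\ge1$, and so $e^{W_4}\le e^t$. Therefore $|W''+\hat Ae^W|\le Ce^t$. Lemma \ref{gronwall} gives an exact solution for $\hat A$ within $Ce^{t/2}$ of $W$ on $t\le t_0$, with $C$ and $t_0$ independent of $k$. After translation by $t_0$, these solutions satisfy Definition \ref{defG} with $J=\{1,2,3\}$. Hence $\mathcal U\times(0,\infty)\subset\Gamma(\hat A)$. $\Box$

\end{document}
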